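\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SYD}{SYD}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Differentials and higher multiplications]{Differentials and higher multiplications\\ for the maximal Clifford space}
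\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let~$\bB$ be the coordinate algebra of the maximal Clifford space of an $n$-dimensional vector space~$V$.
The terms of the minimal resolution of its simple module are indexed by symmetric Young diagrams.
We give a closed formula for all differentials of this resolution.

We also determine the dual $\mathrm{A}_\infty$-algebra of~$\bB$.
Up to isomorphism, it is the only $\GL(V)$-equivariant $\mathrm{A}_\infty$-structure on the Yoneda algebra
whose ternary multiplication is nonzero on~$\Ext^1$.
It is encoded by a quadratic dg algebra with an explicit cubic differential.

Finally, we show that the multiplications~$\mm_k$ with~$3 \le k \le n/2 + 2$ are nonzero in every equivariant minimal model.
An equivariant model with only~$\mm_2$ and~$\mm_3$ exists if and only if~$n \le 3$.
\end{abstract}

\maketitle

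\section{Introduction}

Let~$V$ be a vector space of dimension~$n \ge 2$.
The even Clifford algebras of all quadrics in~$\mathbb{P}(V)$ form a sheaf of algebras on~$\mathbb{P}(\Sym^2V^\vee)$.
The resulting noncommutative variety was studied by Kuznetsov~\cite{K25} under the name of the {\sf maximal Clifford space}.
By~\cite[Corollaries~3.10 and~3.11]{K25} its coordinate algebra is
\begin{equation}
\label{eq:b}
\bB = \bT(V)/\langle R \rangle,
\qquad
R = \big\langle (uv + vu)w - w(uv + vu) \mid u,v,w \in V \big\rangle \cong \Sigma^{2,1}V.
\end{equation}

Let~$\SYD_n$ be the set of symmetric Young diagrams inside the $n \times n$ square.
For~$\alpha \in \SYD_n$ let~$\ell(\alpha)$ be the number of boxes on the diagonal,
and let~$h(\alpha) = (|\alpha| + \ell(\alpha))/2$ be the number of boxes on or above it.
Then~\cite[Theorem~1.2]{K25} says that the simple $\bB$-module~$\kk$ has a $\GL(V)$-equivariant free resolution with terms
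\begin{equation}
\label{eq:terms}
\bF_i = \bigoplus_{\alpha \in \SYD_n,\ h(\alpha) = i} \Sigma^\alpha V \otimes \bB(-|\alpha|).
\end{equation}
This determines the dual $\mathrm{A}_\infty$-algebra~$\bB^! = \Ext^\bullet_\bB(\kk,\kk)$ as a representation.
The differentials of the resolution and the multiplications of~$\bB^!$ are left open,
see~\cite[Remarks~3.7 and~3.13]{K25} and the question after the latter.
The goal of this paper is to strengthen the theorem by finding them.

Several related results are known.
The algebra~$\bB$ is the enveloping algebra of the Lie superalgebra~$V \oplus \Sym^2V$,
so~$\bB^!$ is the Koszul homology of the space of all quadrics.
In this form it was computed, as a representation, in~\cite{JPW81,RR00}.
Conca, Katth\"an and Reiner~\cite{CKR} proved that it is generated as an algebra by the summands indexed by hooks.
For the even analog~$V \oplus \bigwedge^2V$, Dubois-Violette and Popov~\cite{DVP14}
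showed that the cohomology is generated in degree one by binary and ternary operations.
Recently Kapranov and Serganova~\cite{KS26} found explicit differentials
for the resolution of another $\bB$-module, the oscillator module~$\Sym^\bullet V$.

\subsection{The differentials}

The {\sf content} of the box~$(i,j)$ of a Young diagram is~$j - i$.
If~$\mu$ is obtained from~$\lambda$ by removing a box of content~$c$,
there is a Pieri map~$\Sigma^\lambda V \to \Sigma^\mu V \otimes V$,
which we normalize by Young's seminormal form, see~\S\ref{ss:pieri}.
It extends to a morphism of right $\bB$-modules~$p_c \colon \Sigma^\lambda V \otimes \bB \to \Sigma^\mu V \otimes \bB$.
We set
\begin{equation}
\label{eq:w}
w_0 := p_0,
\qquad
w_c := (2c+1)\,p_c\,p_{-c} + (2c-1)\,p_{-c}\,p_c
\quad\text{for~$c \ge 1$}.
\end{equation}

\begin{theorem}
\label{thm:differentials}
On the summand of~\eqref{eq:terms} indexed by~$\alpha$ define
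\begin{equation}
\label{eq:d}
d = \sum_{(i,j)} (-1)^{\sum_{t < i}(\alpha_t - t + 1)}\, w_{j-i},
\end{equation}
where the sum is over the removable boxes~$(i,j)$ of~$\alpha$ with~$i \le j$.
Then~$(\bF_\bullet,d)$ is a minimal free resolution of~$\kk$.
Every equivariant resolution of~$\kk$ with terms~\eqref{eq:terms} is obtained from it by rescaling the summands.
\end{theorem}

For instance, $d = p_0$ on~$V$, $d = 3p_1p_{-1} + p_{-1}p_1$ on~$\Sigma^{2,1}V$, and~$d = w_2 - w_0$ on~$\Sigma^{3,2,1}V$.
The theorem also gives the differentials of the Clifford--Koszul complex of~\cite{K25}
and shows that all their possible components are nonzero, see Corollary~\ref{cor:ck}.

\subsection{The dual $\mathrm{A}_\infty$-algebra}

Set~$E := V^\vee$ and denote by~$\bH$ the associative algebra underlying~$\bB^!$.
It is graded by the length of the diagonal:
\begin{equation}
\label{eq:h}
\bH = \bigoplus_{\ell = 0}^n \bH_\ell,
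\qquad
\bH_\ell = \bigoplus_{\alpha \in \SYD_n,\ \ell(\alpha) = \ell} \Sigma^\alpha E.
\end{equation}
We call~$\bH_\ell$ the $\ell$-th {\sf strand}, and elements of~$\bH_1$ {\sf hooks}.
Our next result says that one nonvanishing condition pins down the whole $\mathrm{A}_\infty$-structure.

\begin{theorem}
\label{thm:rigidity}
Let~$(\mm_k)_{k \ge 2}$ be any $\GL(V)$-equivariant minimal $\mathrm{A}_\infty$-structure on~$\bH$
such that~$\mm_2$ is the Yoneda product.
If~$\mm_3$ is nonzero on~$E^{\otimes 3}$, this $\mathrm{A}_\infty$-algebra is equivariantly isomorphic to~$\bB^!$.
\end{theorem}

The structure also has a finite explicit description.
Let~$\delta$ be the de Rham differential on polynomial differential forms on~$V$,
and let~$\iota$ be the contraction with the Euler vector field.
We identify the summand~$\Sigma^{a+1,1^a}E \subset \bH_1$ with
\begin{equation*}
Z^a := \big\{ \omega \in \Sym^{a+1}E \otimes {\textstyle\bigwedge^a} E \mid \iota\omega = 0 \big\},
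\qquad 0 \le a \le n-1.
\end{equation*}

\begin{theorem}
\label{thm:model}
The ternary multiplication of hooks~$\omega_i \in Z^{a_i}$ in~$\bB^!$ is
\begin{equation}
\label{eq:m3}
\mm_3(\omega_1,\omega_2,\omega_3) =
\frac{\delta(\omega_1\omega_2)\,\omega_3}{2(a_1 + a_2 + 1)} -
(-1)^{a_1} \frac{\omega_1\,\delta(\omega_2\omega_3)}{2(a_2 + a_3 + 1)}.
\end{equation}
Let~$\bA := \bT(\bH_1^\vee)/\langle \bH_2^\vee \rangle$, where~$(Z^a)^\vee$ has homological degree~$a$
and the relations are dual to the product~$\bH_1 \otimes \bH_1 \to \bH_2$.
Then the dual of~\eqref{eq:m3} defines a differential on~$\bA$, and
\begin{equation*}
\mathrm{H}_0(\bA) = \bB,
\qquad
\mathrm{H}_i(\bA) = 0 \quad\text{for~$i > 0$}.
\end{equation*}
\end{theorem}

Thus~$\bB$ has a multiplicative resolution with~$n$ irreducible spaces of generators
and~$\binom{n}{2}$ irreducible spaces of relations, while~\eqref{eq:terms} has~$2^n$ summands in total.

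\subsection{Higher multiplications}

Only~$\mm_2$ and~$\mm_3$ appear in these results, so one might expect that the other operations can be made zero.
This is not the case.

\begin{theorem}
\label{thm:higher}
Consider any $\GL(V)$-equivariant minimal model of~$\bB^!$ and let~$k \ge 3$.
\begin{enumerate}
\item[\textup{(a)}]
If~$k \le n/2 + 2$, then~$\mm_k$ is nonzero on~$\bH_{k-2} \otimes E^{\otimes(k-2)} \otimes \bH_{k-2}$.
\item[\textup{(b)}]
If~$k > n/2 + 2$, then~$\mm_k$ vanishes whenever at least~$k - 2$ of its arguments are hooks.
\end{enumerate}
An equivariant minimal model with~$\mm_k = 0$ for all~$k \ge 4$ exists if and only if~$n \le 3$.
\end{theorem}

So the bound~$n/2 + 2$ is optimal for operations with at most two arguments that are not hooks.
For arbitrary arguments we only obtain bounds on the largest arity, see Remark~\ref{rem:bounds}.

\subsection*{Conventions}

The base field~$\kk$ has characteristic zero.
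We use right modules; the side is immaterial, since~$R$ is stable under reversal of tensors.
All $\mathrm{A}_\infty$-structures are strictly unital, and arguments of~$\mm_k$, $k \ge 3$, are taken in the augmentation ideal.

We regard~$V$ as odd, and apply the sign conventions of~\cite[\S3]{Ke01} to the total parity,
that is, to the sum of the homological degree~$t$ and the internal degree~$N$.
This affects only signs: a dg algebra in this sense becomes an ordinary one
when its product~$ab$ is multiplied by~$(-1)^{N(a)t(b)}$.
Dualization in Theorem~\ref{thm:model} includes the usual signs of the cobar construction.

\section{The dual algebra}
\label{sec:dual}

\subsection{The Koszul complex}

The Chevalley--Eilenberg algebra of~$V \oplus \Sym^2V$ is the Koszul complex
\begin{equation*}
\bK := \Sym^\bullet E \otimes {\textstyle\bigwedge^\bullet}(\Sym^2E),
\qquad
d\theta_{xy} = xy,
\end{equation*}
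with even generators~$x \in E$ and odd generators~$\theta_{xy} \in \Sym^2E$.
A monomial with~$\ell$ even and~$i$ odd factors has $\Ext$-degree~$\ell + i$ and internal degree~$\ell + 2i$;
we say that it lies in strand~$\ell$.
The cohomology algebra of~$\bK$ is~$\bH$, and its strands are given by~\eqref{eq:h} (see also~\cite[Theorem~3.1]{CKR}).

\begin{definition}
An {\sf equivariant structure} is a minimal $\mathrm{A}_\infty$-structure on~$\bH$
with $\GL(V)$-equivariant operations, in which~$\mm_2$ is the product of~$\bH$.
It is a {\sf model} if there is an equivariant $\mathrm{A}_\infty$-morphism~$f \colon \bH \to \bK$ inducing the identity on cohomology.
\end{definition}

Models exist by homotopy transfer along an equivariant splitting of~$\bK$.
Equivariant operations preserve the internal degree and~$\mm_k$ has $\Ext$-degree~$2 - k$, hence
\begin{equation}
\label{eq:strands}
\mm_k(\bH_{\ell_1},\dots,\bH_{\ell_k}) \subset \bH_{\ell_1 + \dots + \ell_k - 2(k-2)}.
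\end{equation}
Likewise, the $k$-th component of an equivariant $\mathrm{A}_\infty$-morphism lowers the strand by~$2(k-1)$.
For a model the first equations on~$f$ are
\begin{equation}
\label{eq:morphism}
\begin{aligned}
df_2(a,b) &= f_1(ab) - f_1(a)f_1(b),\\
f_1\mm_3(a,b,c) &= (-1)^{|a|}f_1(a)f_2(b,c) - f_2(a,b)f_1(c)\\
&\qquad - f_2(ab,c) + f_2(a,bc) + df_3(a,b,c).
\end{aligned}
\end{equation}
Note that~$E \cdot E = 0$ in~$\bH$.
Therefore~$f_2(x,y) = -\theta_{xy}$, and on~$E^{\otimes 3}$ the operation~$\mm_3$ of a model is the nonzero map
\begin{equation*}
\mu_0(x,y,z) := \theta_{xy}z - x\theta_{yz}.
\end{equation*}

\subsection{Monomial classes}

Choose a basis~$x_1,\dots,x_n$ of~$E$ and write~$\theta_{ij} = \theta_{x_ix_j}$.
The squares~$x_i^2$ form a regular sequence, so the map
\begin{equation*}
\bK \to \bar\bK := \bK/\langle x_i^2,\ \theta_{ii} \mid 1 \le i \le n \rangle
\end{equation*}
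is a quasi-isomorphism.
The algebra~$\bar\bK$ has a basis of monomials~$\prod_{i \in Y} x_i \prod_{ij \in G} \theta_{ij}$,
where~$G$ is a simple graph on~$\{1,\dots,n\}$ and~$Y$ is a set of vertices.
Such a monomial is a cycle if every edge of~$G$ meets~$Y$.
We encode it by the symmetric matrix of zeros and ones with diagonal~$Y$ and off-diagonal part~$G$.
The weight of the monomial is then the vector of row sums.

For~$\alpha \in \SYD_n$ let~$e_\alpha$ be the monomial whose matrix has ones exactly in the boxes of~$\alpha$.

\begin{lemma}
\label{lem:monomial}
The class of~$e_\alpha$ is nonzero, spans the weight~$\alpha$ subspace of~$\bH$, and lies in~$\Sigma^\alpha E$.
\end{lemma}

\begin{proof}
There is only one matrix of zeros and ones with row sums~$\alpha$ and column sums~$\alpha^T$:
its first row must meet all nonzero columns, and one continues by induction.
Thus the weight~$\alpha$ subspace of~$\bar\bK$ is spanned by~$e_\alpha$.
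On the other hand, $\alpha$ is a weight of~$\Sigma^\alpha E \subset \bH$.
\end{proof}

Permuting the basis, we see that for~$i \notin J$ the {\sf star}
\begin{equation*}
s(i;J) := x_i \prod_{j \in J} \theta_{ij}
\end{equation*}
is a nonzero hook which spans its weight space.
We also recover the following fact from~\cite{CKR}.

\begin{corollary}
\label{cor:products}
Let~$\alpha \in \SYD_n$ be nonempty.
\begin{enumerate}
\item[\textup{(a)}]
If~$\alpha/\beta$ is a diagonal box, the product~$\Sigma^\beta E \otimes E \to \Sigma^\alpha E$ is nonzero.
\item[\textup{(b)}]
If~$\eta$ is the first hook of~$\alpha$ and~$\beta$ is the remaining diagram,
the product~$\Sigma^\eta E \otimes \Sigma^\beta E \to \Sigma^\alpha E$ is nonzero.
\end{enumerate}
\end{corollary}

\begin{proof}
In~(a) we have~$e_\alpha = \pm e_\beta x_{\ell(\alpha)}$.
In~(b) the monomial~$\pm e_\alpha$ is the product of~$e_\eta$ and the monomial obtained from~$e_\beta$ by adding~$1$ to all indices.
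\end{proof}

\begin{example}
The product has other components besides those expected in~\cite[Remark~3.13]{K25}.
Indeed, $(x_1\theta_{13})(x_2\theta_{12}) = \pm e_{(3,2,1)}$.
Hence~$\Sigma^{2,1}E \otimes \Sigma^{2,1}E \to \Sigma^{3,2,1}E$ is nonzero for~$n \ge 3$,
although the hooks of~$(3,2,1)$ are~$(3,1,1)$ and~$(1)$.
\end{example}

\subsection{The ternary multiplication}

Fix an arbitrary equivariant structure.
The $\mathrm{A}_\infty$-identity with four arguments reads
\begin{multline}
\label{eq:stasheff}
\mm_3(a_1a_2,a_3,a_4) - \mm_3(a_1,a_2a_3,a_4) + \mm_3(a_1,a_2,a_3a_4)\\
= \mm_3(a_1,a_2,a_3)\,a_4 + (-1)^{|a_1|} a_1\,\mm_3(a_2,a_3,a_4).
\end{multline}

\begin{lemma}
\label{lem:degree-one}
The restriction of~$\mm_3$ to~$E^{\otimes 3}$ equals~$\tau\mu_0$ for some~$\tau \in \kk$.
\end{lemma}

\begin{proof}
To an equivariant map~$\mu \colon E^{\otimes 3} \to \Sigma^{2,1}E$ we associate
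the map~$E^{\otimes 4} \to \Sigma^{2,2}E$ given by~$\mu(x,y,z)w$.
This assignment is injective by Corollary~\ref{cor:products}(a).
If~$\mu$ is the restriction of~$\mm_3$, then~\eqref{eq:stasheff} and the commutativity of~$\bH$ give
\begin{equation*}
\mu(x,y,z)w = -\mu(y,z,w)x.
\end{equation*}
A $4$-cycle acts with eigenvalues~$1$ and~$-1$ on the two-dimensional
representation~$\Hom_{\GL(V)}(E^{\otimes 4},\Sigma^{2,2}E)$ of~$\fS_4$.
So the solutions~$\mu$ form a space of dimension at most one, and it contains~$\mu_0$.
\end{proof}

The key observation is that the scalar~$\tau$ propagates to all symmetric diagrams.

\begin{proposition}
\label{prop:propagation}
If~$\beta \subset \alpha$ are in~$\SYD_n$ and~$\alpha/\beta = \{(i,j),(j,i)\}$ with~$i < j$, then
\begin{equation*}
\mm_3(e_\beta,x_i,x_j) = \pm\tau e_\alpha.
\end{equation*}
\end{proposition}

\begin{proof}
Stars span their weight spaces, and~$\mm_3$ commutes with permutations of the basis.
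So there are scalars~$\tau_0,\dots,\tau_{n-2}$ such that
\begin{equation*}
\mm_3(s(i;J),x_i,x_j) = \pm\tau_{|J|}\, s(i;J \cup \{j\})
\qquad\text{for~$j \notin J \cup \{i\}$},
\end{equation*}
and by Lemma~\ref{lem:degree-one} we may take~$\tau_0 = \tau$.

Suppose that~$e_\beta = \pm b \cdot s(i;J)$, where~$b$ is a monomial cycle.
We apply~\eqref{eq:stasheff} to the arguments~$b$, $s(i;J)$, $x_i$, $x_j$.
The products~$s(i;J)x_i$ and~$x_ix_j$ vanish in~$\bH$.
The element~$\mm_3(b,s(i;J),x_i)$ vanishes too.
Indeed, its weight is the Young diagram~$\beta \cup \{(i,j)\}$, whose sum of contents is~$j - i > 0$.
This sum is zero for symmetric diagrams and is monotone for the dominance order, so the weight does not occur in~$\bH$.
The two remaining terms give
\begin{equation}
\label{eq:factor}
\mm_3(e_\beta,x_i,x_j) = \pm b \cdot \mm_3(s(i;J),x_i,x_j) = \pm\tau_{|J|}\, e_\alpha.
\end{equation}
Such a factorization always exists: take~$J = \{\ell(\beta) + 1,\dots,j-1\}$.

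It remains to compare the scalars.
Let~$1 \le r \le n-2$, $\beta = (r+1,2,1^{r-1})$, and~$(i,j) = (1,r+2)$.
Then there are two factorizations
\begin{equation*}
e_\beta = \pm x_2 \cdot s(1;\{2,\dots,r+1\}) = \pm x_2\theta_{12} \cdot s(1;\{3,\dots,r+1\}).
\end{equation*}
Applying~\eqref{eq:factor} to both, we obtain~$\tau_r = \pm\tau_{r-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}
\label{ss:rigidity}

We need a criterion of exactness.

\begin{lemma}
\label{lem:exactness}
Let~$\bF'_\bullet$ be an equivariant complex of $\bB$-modules with terms~\eqref{eq:terms}
whose differential is nonzero on~$\Sigma^\alpha V$ for each~$\alpha \ne \varnothing$.
Then~$\bF'_\bullet$ is obtained from the resolution~$\bF_\bullet$ of~\textup{\cite[Theorem~1.2]{K25}} by rescaling the summands.
In particular, it is a resolution of~$\kk$.
\end{lemma}

\begin{proof}
By semisimplicity the identity of~$\bB$ lifts to an equivariant morphism of complexes~$\phi \colon \bF'_\bullet \to \bF_\bullet$.
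The representation~$\Sigma^\alpha V$ occurs in~$\Sigma^\beta V \otimes \bB$ only if~$\beta \subset \alpha$,
and when~$h(\beta) = h(\alpha)$ this forces~$\beta = \alpha$.
Hence~$\phi$ acts by a scalar on each summand.
If~$\phi$ is invertible in degree~$h(\alpha) - 1$, then~$d\phi = \phi d'$ is nonzero on~$\Sigma^\alpha V$.
By induction all the scalars are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rigidity}}]
Let~$\Omega$ be the cobar construction of the given structure.
This is the tensor algebra on the spaces~$\Sigma^\alpha V$, $\alpha \ne \varnothing$, placed in homological degrees~$h(\alpha) - 1$.
Its differential is~$\partial = \partial_2 + \partial_3 + \cdots$, where~$\partial_k$ is dual to~$\mm_k$.
The generators of degrees~$0$ and~$1$ are~$V$ and~$\Sigma^{2,1}V$, and the image of~$\mu_0^\vee$ is~$R$.
Since~$\tau \ne 0$, Lemma~\ref{lem:degree-one} and~\eqref{eq:b} give~$\mathrm{H}_0(\Omega) = \bB$.

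Let~$\bH^\vee \otimes \Omega$ be the standard semifree resolution of the $\Omega$-module~$\kk$.
Tensoring it with~$\bB$ over~$\Omega$, we obtain an equivariant complex~$\bH^\vee \otimes \bB$ with terms~\eqref{eq:terms}.
Its differential is dual to the operations~$\mm_k \colon \bH \otimes E^{\otimes(k-1)} \to \bH$.
By Corollary~\ref{cor:products}(a) and Proposition~\ref{prop:propagation}, its components satisfy
\begin{equation}
\label{eq:nonzero}
0 \ne d_{\alpha\beta} \colon \Sigma^\alpha V \to \Sigma^\beta V \otimes \bB
\qquad\text{if~$\beta \subset \alpha$ and~$h(\beta) = h(\alpha) - 1$}.
\end{equation}
Hence it is a resolution of~$\kk$ by Lemma~\ref{lem:exactness}.

Let~$I$ be the kernel of~$\Omega \to \bB$.
We have shown that~$\bH^\vee \otimes I$ is acyclic.
Filter this complex by the internal degree of the first factor.
If~$I$ is acyclic in internal degrees less than~$N$, then in degree~$N$ all graded pieces except possibly~$1 \otimes I$ are acyclic,
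and so this piece is acyclic as well.
By induction~$I$ is acyclic.

Thus~$\Omega$ is an equivariant minimal free dg algebra resolution of~$\bB$.
The same is true for the cobar construction of a model, for which~$\tau = 1$.
The identity of~$\bB$ lifts to an equivariant quasi-isomorphism between the two resolutions, and by minimality it is an isomorphism.
Its dual is the required $\mathrm{A}_\infty$-isomorphism.
\end{proof}

\section{The differentials}

\subsection{Pieri maps}
\label{ss:pieri}

We use the following version of Young's seminormal form, see~\cite{Ra97}.
The irreducible representation~$S^\lambda$ of~$\fS_N$ has a basis~$v_T$ indexed by the standard tableaux of shape~$\lambda$,
in which the transposition~$s_i = (i,i+1)$ acts by
\begin{equation}
\label{eq:seminormal}
s_iv_T = \tfrac1r\, v_T + \big(1 + \tfrac1r\big)\, v_{s_iT},
\qquad
r = c_{i+1} - c_i.
\end{equation}
Here~$c_i$ is the content of the box of~$T$ containing~$i$, and~$v_{s_iT} = 0$ if~$s_iT$ is not standard.

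We realize~$\Sigma^\lambda V$ as~$\Hom_{\fS_N}(S^\lambda,V^{\otimes N})$.
If~$\lambda/\mu$ is one box, putting~$N$ in this box defines an embedding of bases, hence an embedding~$S^\mu \to S^\lambda$.
The Pieri map~$\Sigma^\lambda V \to \Sigma^\mu V \otimes V$ is the restriction along it.

Let~$\lambda$ have at most~$n$ rows and let~$|\lambda/\mu| = q$.
Compositions of Pieri maps form a basis of
\begin{equation*}
M_{\lambda/\mu} := \Hom_{\GL(V)}(\Sigma^\lambda V, \Sigma^\mu V \otimes V^{\otimes q})
\end{equation*}
indexed by the standard tableaux of shape~$\lambda/\mu$.
We denote a basis vector by its sequence of contents~$[c_1,\dots,c_q]$; it induces the morphism~$p_{c_1} \cdots p_{c_q}$.
Composition is concatenation, and~$\fS_q$ acts on this basis by~\eqref{eq:seminormal}.
Since~$\bB_2 = V \otimes V$, we may write
\begin{equation*}
w_0 = [0],
\qquad
w_c = (2c+1)[c,-c] + (2c-1)[-c,c].
\end{equation*}

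\subsection{The cubic relations}

For~$q = 3$ let~$M^R_{\lambda/\mu} \subset M_{\lambda/\mu}$ be the space of maps that become zero in~$\Sigma^\mu V \otimes \bB_3$.
By~\eqref{eq:b} it is the image of the $s_1$-invariants under~$1 - s_1s_2$.
Its dimension is the multiplicity of~$\Sigma^\lambda V$ in~$\Sigma^\mu V \otimes \Sigma^{2,1}V$.

\begin{lemma}
\label{lem:cubic}
Let~$u$ and~$u'$ be linear combinations of~$[c,-c]$ and~$[-c,c]$.
\begin{enumerate}
\item[\textup{(a)}]
Let~$c = 1$ and let~$\lambda/\mu$ have shape~$(2,1)$ and contents~$0,\pm1$.
If~$[0]u \in M^R_{\lambda/\mu}$, then~$u$ is a multiple of~$w_1$.
\item[\textup{(b)}]
Let~$c \ge 2$ and let~$\lambda/\mu$ consist of three boxes with contents~$0,\pm c$.
If~$[0]u - u'[0] \in M^R_{\lambda/\mu}$, then~$u = u'$ is a multiple of~$w_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(a) the space~$M^R_{\lambda/\mu}$ is one-dimensional, spanned by
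\begin{equation*}
(1 - s_1s_2)[0,1,-1] = \tfrac32[0,1,-1] + \tfrac12[0,-1,1] = \tfrac12[0]w_1.
\end{equation*}
In~(b) it is two-dimensional.
The vector~$\{a,b\} := [a,b] + [b,a]$ is $s_1$-invariant.
For any ordering~$(a,b,e)$ of~$0,c,-c$ set~$\rho(a,b;e) := (1 - s_1s_2)(\{a,b\}[e])$.
Then~\eqref{eq:seminormal} gives
\begin{multline*}
\rho(a,b;e) = \{a,b\}[e] - \Big(1 + \tfrac1{e-a}\Big)\Big(1 + \tfrac1{e-b}\Big)[e]\{a,b\}\\
- \tfrac1{e-a}\Big(1 + \tfrac1{e-b}\Big)[a]\{b,e\} - \tfrac1{e-b}\Big(1 + \tfrac1{e-a}\Big)[b]\{a,e\},
\end{multline*}
and substitution shows that
\begin{equation*}
2\rho(0,c;-c) - (2c-1)\rho(c,-c;0) = [0]w_c - w_c[0].
\end{equation*}
The coefficient of~$[c,0,-c]$ in~$\rho(c,-c;0)$ is~$(c+1)/c^2 \ne 0$.
Hence the elements of~$M^R_{\lambda/\mu}$ in which~$[c,0,-c]$ does not occur are the multiples of~$[0]w_c - w_c[0]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:differentials}}

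A symmetric diagram~$\alpha$ is determined by its set of {\sf arms}~$\alpha_i - i$, $1 \le i \le \ell(\alpha)$,
which is an arbitrary subset of~$\{0,\dots,n-1\}$.
Removing a diagonal box deletes the arm~$0$.
Removing two boxes of contents~$\pm c$ replaces the arm~$c$ by~$c - 1$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:differentials}}]
We start with the resolution~$\bH^\vee \otimes \bB$ of~\S\ref{ss:rigidity}.
By equivariance its only components are those in~\eqref{eq:nonzero}.
If~$\alpha/\beta$ is a diagonal box, then~$d_{\alpha\beta}$ is a nonzero multiple of~$w_0$.

Suppose that~$\alpha/\beta$ has contents~$\pm c$ with~$c \ge 1$. We claim that~$d_{\alpha\beta}$ is a multiple of~$w_c$.
If~$c = 1$, delete the arm~$0$ from~$\beta$ to get a diagram~$\gamma$.
The only symmetric diagram strictly between~$\gamma$ and~$\alpha$ is~$\beta$,
so the claim follows from~$d^2 = 0$ and Lemma~\ref{lem:cubic}(a).
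If~$c \ge 2$, let~$\alpha^+$ and~$\alpha^-$ be the diagrams with the same positive arms as~$\alpha$,
with and without the arm~$0$, and define~$\beta^\pm$ similarly.
Then~$(\alpha,\beta)$ is~$(\alpha^+,\beta^+)$ or~$(\alpha^-,\beta^-)$.
The claim follows from Lemma~\ref{lem:cubic}(b) applied to the component of~$d^2$ from~$\alpha^+$ to~$\beta^-$.

Thus~$d_{\alpha\beta} = t_{\alpha\beta}\,\varepsilon_{\alpha\beta}\,w_c$,
where~$\varepsilon_{\alpha\beta}$ is the sign in~\eqref{eq:d} and~$t_{\alpha\beta} \ne 0$.
We make all~$t_{\alpha\beta}$ equal to~$1$ by induction on~$h(\alpha)$.
It suffices to show that~$t_{\alpha\beta}$ does not depend on~$\beta$, for then we can rescale~$\Sigma^\alpha V$.

Let~$\beta \ne \beta'$ be obtained from~$\alpha$ by removing the contents~$\pm c$ and~$\pm c'$, and let~$\gamma = \beta \cap \beta'$.
The definition of the signs gives~$\varepsilon_{\alpha\beta}\varepsilon_{\beta\gamma} = -\varepsilon_{\alpha\beta'}\varepsilon_{\beta'\gamma}$.
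By the induction hypothesis, $d^2 = 0$ implies
\begin{equation}
\label{eq:square}
t_{\alpha\beta}\,w_{c'}w_c = t_{\alpha\beta'}\,w_cw_{c'}
\qquad\text{in~$\Hom(\Sigma^\alpha V,\Sigma^\gamma V \otimes \bB)$}.
\end{equation}
Apply the homomorphism~$\bB \to \bigwedge^\bullet V$.
The boxes of~$\alpha/\gamma$ lie in distinct rows and columns.
By~\eqref{eq:seminormal}, the image of a basis vector of~$M_{\alpha/\gamma}$ changes sign when two adjacent contents are swapped,
and by Pieri's rule these images are nonzero.
In this quotient~$w_c$ acts as~$2[c,-c]$ for~$c \ge 1$.
At least one of~$c,c'$ is positive, so~$w_{c'}w_c$ and~$w_cw_{c'}$ have the same nonzero image.
Now~\eqref{eq:square} gives~$t_{\alpha\beta} = t_{\alpha\beta'}$.

This proves that~\eqref{eq:d} is a resolution.
Any equivariant resolution with terms~\eqref{eq:terms} is minimal, so its differential is nonzero on each~$\Sigma^\alpha V$ with~$\alpha \ne \varnothing$.
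Uniqueness therefore follows from Lemma~\ref{lem:exactness}.
\end{proof}

The Clifford--Koszul complex of~\cite[Theorem~3.6]{K25} is the complex of sheaves associated with~$\bF_\bullet$.
Its differentials are combinations of maps that factor through~$\Sigma^\beta V \otimes V$,
$\Sigma^\beta V \otimes \bigwedge^2V$, or~$\Sigma^\beta V \otimes \Sym^2V$.
The following answers the question of~\cite[Remark~3.7]{K25}.

\begin{corollary}
\label{cor:ck}
Every map of these three types between consecutive terms of the Clifford--Koszul complex
occurs in the differential with a nonzero coefficient.
\end{corollary}

\begin{proof}
The map of the first type is~$w_0$. For~$c \ge 1$ we have
\begin{equation*}
w_c = \tfrac{4c^2-1}{2c}\Big([c,-c] + [-c,c]\Big) + \tfrac1{2c}\Big((2c+1)[c,-c] - (2c-1)[-c,c]\Big).
\end{equation*}
By~\eqref{eq:seminormal} the first summand is symmetric and the second is skew-symmetric. Both are nonzero.
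\end{proof}

\section{The resolution by hooks}

\subsection{Hooks as differential forms}

Consider the homomorphism of algebras
\begin{equation*}
\varphi \colon \bK \to \Sym^\bullet E \otimes {\textstyle\bigwedge^\bullet} E,
\qquad
x \mapsto x,
\qquad
\theta_{xy} \mapsto \tfrac12\delta(xy).
\end{equation*}
It satisfies~$\varphi d = \iota\varphi$.
By Pieri's rule it kills every irreducible summand whose diagram contains a $2 \times 2$ square.

There are no boundaries in strand~$1$, so~$\bH_1$ is a subspace of~$\bK$.
The map~$\varphi$ takes its summand~$\Sigma^{a+1,1^a}E$ to the irreducible representation~$Z^a$.
This map is an isomorphism, because the image of the cycle
\begin{equation*}
\sum_{j=1}^{a+1} (-1)^{j-1} x_j\, \theta_{11} \cdots \widehat{\theta_{1j}} \cdots \theta_{1,a+1}
\end{equation*}
contains the term~$2^{-a}x_1^{a+1}\delta x_2 \cdots \delta x_{a+1}$.
This is the identification used in Theorem~\ref{thm:model}.

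\begin{proposition}
\label{prop:m3}
Formula~\eqref{eq:m3} holds in every model.
\end{proposition}

\begin{proof}
Apply~$\varphi$ to the equations~\eqref{eq:morphism} with hooks as arguments.
All diagrams in~$\bH_2$ and~$\bH_2 \otimes \bH_1$ contain a $2 \times 2$ square,
so the terms~$f_1(ab)$, $f_2(ab,c)$, and~$f_2(a,bc)$ disappear.
The element~$f_3(a,b,c)$ has strand~$-1$ and is zero.

The element~$f_2(\omega_1,\omega_2)$ has strand~$0$, so the form~$u = -\varphi f_2(\omega_1,\omega_2)$ satisfies~$\delta u = 0$.
The first equation gives~$\iota u = \omega_1\omega_2$.
Since~$\delta\iota + \iota\delta$ is the multiplication by the internal degree, we obtain
\begin{equation*}
2(a_1 + a_2 + 1)\,u = \delta(\omega_1\omega_2).
\end{equation*}
The second equation now becomes~\eqref{eq:m3}.
\end{proof}

\subsection{Straightening}

To prove exactness of~$\bA$ we need a basis of~$\bH$ consisting of products of hooks.
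The analogous statement for the ``hook algebras'' arising from~$\mathrm{Gr}(2,N)$
is due to Gorodentsev, Khoroshkin and Rudakov~\cite[\S5]{GKR}, and we borrow their idea of cutting tableaux into hooks.

In this subsection~$\dim E = N$ is arbitrary.
A {\sf tableau} means a standard tableau of symmetric shape whose entries form a subset of~$\{1,\dots,N\}$.
The subspace of~$\bH$ of squarefree weight with support~$I$ is the sum of the representations~$S^\alpha$ of~$\fS_I$
over symmetric~$\alpha$ with~$|\alpha| = |I|$.
We choose in it seminormal bases~$v_T$, compatibly with order-preserving bijections of the sets~$I$.

Let~$T(m)$ be the diagram formed by the entries~$\le m$ of~$T$.
For hook tableaux write~$P \preceq P'$ if~$P(m) \subset P'(m)$ for all~$m$, and extend this partial order to a total order.
A {\sf word} is a sequence~$P_1 \dots P_\ell$ of hook tableaux with disjoint entries.
Words of equal length are ordered lexicographically.
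We identify a tableau with the word of its hooks, and call such words {\sf standard}.
A word is standard if and only if all its subwords~$P_iP_{i+1}$ are standard.

\begin{lemma}
\label{lem:straightening}
For a word~$W = P_1 \dots P_\ell$, the product~$v_{P_1} \cdots v_{P_\ell}$ is a linear combination of~$v_T$ with~$T \ge W$.
If~$W$ is standard, the coefficient of~$v_W$ is nonzero.
\end{lemma}

\begin{proof}
By induction on~$\ell$ it is enough to prove the same statement for~$v_Pv_Q$,
where~$P$ is a hook tableau and~$Q$ is any tableau with entries disjoint from those of~$P$.

Suppose that~$v_T$ occurs in~$v_Pv_Q$, and write~$T = P'Q'$, where~$P'$ is the first hook.
Project to the span of the tableaux that agree with~$T$ in the entries greater than~$m$.
This projection commutes with permutations of the entries~$\le m$.
Hence~$S^{T(m)}$ occurs in the representation induced from~$S^{P(m)} \boxtimes S^{Q(m)}$.
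In particular~$P(m) \subset T(m)$ for all~$m$, so~$P \preceq P'$.
If~$P = P'$, the skew diagram~$T(m)/P(m)$ is a translate of~$Q'(m)$, which forces~$Q(m) = Q'(m)$ for all~$m$.
This proves the first claim.

Now let~$T = PQ$ be standard, of shape~$\alpha$, and let~$\eta$ and~$\beta$ be the shapes of~$P$ and~$Q$.
Assume first that all entries of~$P$ precede those of~$Q$.
By~\eqref{eq:seminormal} the assignment~$v_P \otimes v_Q \mapsto v_{PQ}$ is an equivariant map~$S^\eta \boxtimes S^\beta \to S^\alpha$,
and such a map is unique up to a scalar.
So the coefficient of~$v_T$ is nonzero by Corollary~\ref{cor:products}(b).

Every tableau is obtained from one of this kind by a sequence of moves~$T \mapsto sT$ through standard tableaux,
where~$s$ swaps an entry of~$P$ with the next larger entry, which lies in~$Q$.
For such a move~$sP \prec P$, so~$v_{sT}$ does not occur in~$v_Pv_Q$.
Therefore the coefficient of~$v_{sT}$ in~$v_{sP}v_{sQ} = s(v_Pv_Q)$ is~$1 + 1/r$ times the coefficient of~$v_T$ in~$v_Pv_Q$.
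Here~$r \ne -1$ because~$sT$ is standard.
\end{proof}

\begin{lemma}
\label{lem:bar}
The space~$\Tor^{\bH}_k(\kk,\kk)$ is concentrated in strand~$k$.
\end{lemma}

\begin{proof}
In internal degree~$N$ the bar complex of~$\bH$ consists of polynomial functors of degree~$N$ in~$E$.
So we may assume that~$\dim E = N$ and consider only the weight~$(1,\dots,1)$.
By Lemma~\ref{lem:straightening} the products corresponding to standard words form a basis of the squarefree part of~$\bH$.
Hence strand~$\ell$ of the bar complex has a basis of words of length~$\ell$ cut into standard segments.

The differential erases a cut.
The result is the same word if the two letters next to the cut form a standard pair, and a combination of greater words otherwise.
Filter the complex by the order on words.
The graded piece of a word with~$q$ standard adjacent pairs is, up to a shift, the augmented chain complex of a simplex with~$q$ vertices.
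It is acyclic unless~$q = 0$, in which case it sits in bar degree~$\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

The first claim is Proposition~\ref{prop:m3}.
For the second, let~$\Omega$ be the cobar construction of a model.
By~\S\ref{ss:rigidity} it is a resolution of~$\bB$.

Give the generators in~$\bH_\ell^\vee$ the auxiliary degree~$\ell - 1$, and let~$\Omega = \bigoplus_{q \ge 0} \Omega^{(q)}$ be the resulting grading.
By~\eqref{eq:strands} the derivation~$\partial_k$ changes~$q$ by~$k - 3$.
Hence
\begin{equation*}
\mathcal{J} := \Omega^{(\ge 1)} + \partial\Omega^{(\ge 1)} = \Omega^{(\ge 1)} \oplus \partial_2\Omega^{(1)}
\end{equation*}
is a dg ideal.
The quotient~$\Omega/\mathcal{J}$ is the algebra~$\bA$, and its differential is induced by~$\partial_3$, so it is dual to~\eqref{eq:m3}.

The complex~$(\Omega,\partial_2)$ is dual to the bar complex of~$\bH$.
By Lemma~\ref{lem:bar} its homology is concentrated in~$q = 0$, which means that~$(\mathcal{J},\partial_2)$ is acyclic.
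The filtration by the number of tensor factors is finite in each internal degree, and~$\partial_2$ is the leading part of~$\partial$ for it.
Therefore~$(\mathcal{J},\partial)$ is acyclic, and~$\Omega \to \bA$ is a quasi-isomorphism.
\qed

\section{Higher multiplications}

\subsection{Vanishing}

Suppose that~$\mm_k$ has a nonzero component
\begin{equation*}
\Sigma^{\alpha^{(1)}}E \otimes \dots \otimes \Sigma^{\alpha^{(k)}}E \to \Sigma^\gamma E,
\end{equation*}
and write~$\ell_i = \ell(\alpha^{(i)})$.

\begin{lemma}
\label{lem:bounds}
We have~$\ell_i \le \ell(\gamma)$ for all~$i$ and~$\ell_i + \ell_j \le n$ for all~$i \ne j$.
\end{lemma}

\begin{proof}
The first inequality holds because~$\alpha^{(i)} \subset \gamma$.
Next, $\Sigma^{\alpha^{(i)}}E \otimes \Sigma^{\alpha^{(j)}}E$ has a summand whose diagram lies in~$\gamma$, hence in the $n \times n$ square.
In other words, the corresponding Schubert classes on~$\mathrm{Gr}(n,2n)$ have nonzero product.
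This implies~$\alpha^{(i)}_p + \alpha^{(j)}_{n+1-p} \le n$ for all~$p$.
If~$\ell_i + \ell_j > n$, the inequality fails for~$p = \ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:higher}(b)}]
Suppose that~$k - 2$ arguments are hooks and the other two have strands~$\ell' \le \ell''$.
By~\eqref{eq:strands} we have~$\ell(\gamma) = \ell' + \ell'' - (k-2)$.
Lemma~\ref{lem:bounds} gives~$k - 2 \le \ell' \le n/2$.
\end{proof}

If~$n \le 3$, the lemma shows that at most one argument is not a hook, so~$\mm_k = 0$ for all~$k \ge 4$.
Thus the last assertion of Theorem~\ref{thm:higher} will follow from part~(a) with~$k = 4$.

\subsection{Nonvanishing}

We use twisted complexes, see~\cite[\S7]{Ke01} or~\cite[\S3]{Se08}.
A twisted complex over an $\mathrm{A}_\infty$-algebra~$C$ is a finite-dimensional graded space~$M$
with a nilpotent Maurer--Cartan element~$D \in C \otimes \End(M)$.
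Morphisms from~$M$ to~$M'$ are elements of~$C \otimes \Hom(M,M')$.
The composition of morphisms~$b \colon (\kk,0) \to (M,D)$ and~$a \colon (M,D) \to (\kk,0)$ is
\begin{equation}
\label{eq:composition}
\sum_{j \ge 0} \pm\,\mm_{j+2}(a,\underbrace{D,\dots,D}_{j},b).
\end{equation}
An $\mathrm{A}_\infty$-morphism~$g$ induces an $\mathrm{A}_\infty$-functor on twisted complexes.
It takes~$D$, $a$, $b$ to
\begin{equation}
\label{eq:transport}
\sum_r \pm g_r(D,\dots,D),
\qquad
\sum_r \pm g_r(a,D,\dots,D),
\qquad
\sum_r \pm g_r(D,\dots,D,b),
\end{equation}
and it preserves compositions on the level of cohomology.

The idea of the proof is to find a nonzero composition over~$\bK$
for which equivariance leaves just one term of~\eqref{eq:composition} over~$\bH$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:higher}(a)}]
Let~$m = k - 2$, so that~$2 \le 2m \le n$.
Let~$\Lambda = \bigoplus_t \Lambda^t$ be the exterior algebra on odd variables~$\xi_1,\dots,\xi_m$ of $\Ext$-degree~$0$ and internal degree~$1$.
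Consider the dg algebra
\begin{equation*}
\widetilde\bK := \bK \otimes \Lambda,
\qquad
d\xi_i = x_i.
\end{equation*}
As a $\bK$-module it is the twisted complex~$(\Lambda,D)$ with~$D = \sum_{i \le m} x_i \otimes \partial/\partial\xi_i$.
The group~$G = \GL_m \times \GL_m \subset \GL(V)$ acts on it.
The first factor acts on~$x_1,\dots,x_m$ and on the~$\xi_i$, and the second acts on~$x_{m+1},\dots,x_{2m}$.
Define
\begin{equation*}
a := \prod_{1 \le i \le j \le m} \Big(\theta_{ij} - \tfrac12(\xi_ix_j + \xi_jx_i)\Big),
\qquad
b := \prod_{1 \le i \le m < j \le 2m} \big(\theta_{ij} - \xi_ix_j\big).
\end{equation*}
All factors are odd cycles.
The group~$G$ acts on~$a$ by the character~$\det_1^{m+1}$ and on~$b$ by~$\det_1^m\det_2^m$.

Let~$\int \colon \widetilde\bK \to \bK$ be the coefficient of~$\xi_1 \cdots \xi_m$.
It is a closed morphism of $\bK$-modules.
We regard~$b$ as a closed morphism~$\bK \to \widetilde\bK$, and~$a$ as the closed morphism~$\widetilde\bK \to \bK$, $u \mapsto \int au$.
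Their composition is~$\pm\int ab$.
After passing to~$\bar\bK$ the factors of~$a$ with~$i = j$ become~$-\xi_ix_i$, and they use up all the variables~$\xi_i$.
Therefore, by Lemma~\ref{lem:monomial},
\begin{equation}
\label{eq:ab}
\big[{\textstyle\int} ab\big] = \pm e_\gamma \ne 0,
\qquad
\gamma = \big((2m)^m,m^m\big).
\end{equation}

Now choose an equivariant $\mathrm{A}_\infty$-quasi-isomorphism~$g$ from~$\bK$ to the given minimal model,
and let~$D'$, $a'$, $b'$ be the elements~\eqref{eq:transport}.
The component~$g_r$ lowers the strand by~$2(r-1)$ and~$\bH_0 = \kk$, so~$D' = g_1(D)$.
Thus~$D'$ has coefficients in~$E$ and lowers the degree in~$\Lambda$ by one.
In each term of~$a$ and~$b$ the strand of the coefficient equals the degree in~$\xi$.
Each insertion of~$D$ in~\eqref{eq:transport} lowers the strand by one, so
\begin{equation*}
a' = \sum_{s=0}^m a'_s,
\quad
a'_s \in \bH_s \otimes (\Lambda^{m-s})^\vee,
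\qquad
b' = \sum_{t=0}^m b'_t,
\quad
b'_t \in \bH_t \otimes \Lambda^t.
\end{equation*}

The first factor of~$G$ acts on~$a'_s$ by~$\det_1^m$.
So if~$a'_s \ne 0$, the restriction of~$\bH_s$ to this factor contains~$\det_1^m \otimes \Lambda^{m-s}$.
The diagram of this representation contains the $m \times m$ square.
By the branching rule so does some diagram in~$\bH_s$, hence~$s = m$.
The second factor of~$G$ acts trivially on~$\Lambda$ and by~$\det_2^m$ on~$b'_t$.
The same argument shows that~$b'_t = 0$ unless~$t = m$.

Thus~$b'$ takes values in~$\Lambda^m$, while~$a'$ is nonzero only on~$\Lambda^0$.
Only the term~$j = m$ survives in~\eqref{eq:composition}.
The differential on~$\bH$ is zero, so~\eqref{eq:ab} gives
\begin{equation*}
\mm_{m+2}(a'_m,D',\dots,D',b'_m) \ne 0.
\end{equation*}
Hence~$\mm_{m+2}$ is nonzero on~$\bH_m \otimes E^{\otimes m} \otimes \bH_m$.
\end{proof}

\begin{remark}
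The arity grows with~$n$ even for models that are equivariant only under the diagonal torus.
Take~$m = \lfloor n/2 \rfloor$ in the above proof.
For~$s < m$ the coefficients of~$a'_s$ have weights supported on~$m$ variables with an entry~$m + 1$.
There are no such weights in~$\bar\bK$, so still~$a' = a'_m$.
The coefficients of~$b'_t$ have strand~$t$ and degree~$2m^2 - t$, and they involve only~$2m$ variables.
If~$b'_t \ne 0$, then~$2m^2 - t \le t(4m - t)$, and so~$t \ge m/2$.
Hence~$\mm_k \ne 0$ for some~$k \ge m/2 + 2$.
\end{remark}

\begin{remark}
\label{rem:bounds}
In the notation of Lemma~\ref{lem:bounds}, with~$\ell = \ell(\gamma)$, formula~\eqref{eq:strands} gives
\begin{equation*}
\ell(2n - \ell) \ge |\gamma| \ge \sum \ell_i^2 \ge \sum (4\ell_i - 4) = 4\ell + 4k - 16.
\end{equation*}
Therefore in every equivariant minimal model the largest~$k$ with~$\mm_k \ne 0$
lies between~$\lfloor n/2 \rfloor + 2$ and~$(n-2)^2/4 + 4$.
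We have not determined how small it can be made for large~$n$.
\end{remark}

\begin{thebibliography}{JPW81}

\bibitem[CKR17]{CKR}
A.~Conca, L.~Katth\"an, V.~Reiner,
\emph{The Koszul homology algebra of the second Veronese is generated by the lowest strand},
arXiv:1710.04293.

\bibitem[DVP14]{DVP14}
M.~Dubois-Violette, T.~Popov,
\emph{Homotopy commutative algebra and $2$-nilpotent Lie algebra},
in: Algebra, Geometry and Mathematical Physics, Springer Proc. Math. Stat. \textbf{85}, 2014.

\bibitem[GKR06]{GKR}
A.~L.~Gorodentsev, A.~S.~Khoroshkin, A.~N.~Rudakov,
\emph{On syzygies of highest weight orbits},
arXiv:math/0602316.

\bibitem[JPW81]{JPW81}
T.~J\'ozefiak, P.~Pragacz, J.~Weyman,
\emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices},
Ast\'erisque \textbf{87--88} (1981), 109--189.

\bibitem[KS26]{KS26}
M.~Kapranov, V.~Serganova,
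\emph{An explicit BGG-type resolution of the spin/oscillator module for $\mathfrak{osp}(2m+1|2n)$},
arXiv:2611.29264.

\bibitem[Kel01]{Ke01}
B.~Keller,
\emph{Introduction to $A$-infinity algebras and modules},
Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[Kuz25]{K25}
A.~Kuznetsov,
\emph{Clifford spaces of empty intersections of quadrics},
arXiv preprint, October 2025.

\bibitem[Ram97]{Ra97}
A.~Ram,
\emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras},
Proc. London Math. Soc. (3) \textbf{75} (1997), 99--133.

\bibitem[RR00]{RR00}
V.~Reiner, J.~Roberts,
\emph{Minimal resolutions and the homology of matching and chessboard complexes},
J. Algebraic Combin. \textbf{11} (2000), 135--154.

\bibitem[Sei08]{Se08}
P.~Seidel,
\emph{Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, Z\"urich, 2008.

\end{thebibliography}

\end{document}
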